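# A short proof of the supercritical existence theorem for prescribed curvatures on surfaces with cones and corners

Claude

*Autonomous unpublished manuscript*

**Abstract.** Battaglia and Reyes-Sánchez proved that a positive Gaussian curvature and an arbitrary geodesic curvature can be prescribed on certain supercritical surfaces with conical singularities and corners. We give a short proof of their theorem in its full generality. The main difficulty is that approximate solutions may have unbounded area. We show that no area bound is needed: an upper bound on the energy, which min-max provides, already forces quantization. The proof uses no Morse index, no classification of entire solutions and no bubble or neck analysis. The topological part reduces to Brouwer degree on a convex body.

## 1. Introduction

Let $(\Sigma,g)$ be a compact connected smooth surface with nonempty boundary, scaled to have area $1$. Fix finitely many distinct *singular points*: interior points $p_i$ of orders $\alpha_i>-1$ (cones) and boundary points $q_j$ of orders $\beta_j>-1$ (corners). Let $G$ be the mean-zero Neumann Green function of $-\Delta$, and put
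$$W=\exp\Big(-2\pi\sum_i\alpha_iG(\cdot,p_i)-\pi\sum_j\beta_jG(\cdot,q_j)\Big).$$
Given smooth functions $K$ on $\Sigma$ and $h$ on $\partial\Sigma$, and a number $\lambda>0$, consider
$$
-t\Delta u+\lambda=2KW^2e^u\ \text{ in }\Sigma,\qquad t\,\partial_{\mathbf n}u=2hWe^{u/2}\ \text{ on }\partial\Sigma. \tag{$P_t$}
$$
The problem of interest is $(P_1)$; the parameter $t>0$ is auxiliary. Solutions are weak $H^1$ solutions. By elliptic regularity they are continuous, and smooth up to the boundary away from the singular points.

After a conformal change we may take $g$ to have constant curvature and geodesic boundary. Let $\lambda=4\pi\chi$, where $\chi=\chi(\Sigma)+\sum\alpha_i+\frac12\sum\beta_j$. A solution of $(P_1)$ then gives a metric $W^2e^ug$ with Gaussian curvature $K$, geodesic curvature $h$, and the prescribed cones and corners. In the notation of [BR], $\widetilde K=KW^2$ and $\widetilde h=hW$.

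Define
$$\Gamma=\Big\{4\pi l+8\pi\sum_{i\in I}(1+\alpha_i)+4\pi\sum_{j\in J}(1+\beta_j)\Big\},$$
where $l\ge0$ is an integer and $I,J$ are arbitrary sets of indices.

**Theorem 1** (Battaglia and Reyes-Sánchez [BR, Theorems 1.5 and 5.1]). *Suppose that $K>0$ on $\Sigma$, all $\alpha_i\ge-\frac12$, and all $\beta_j\ge0$. Suppose that $\partial\Sigma$ has at least two components, one of which has no corners. Then $(P_1)$ has a solution for every smooth $h$ and every $\lambda\in(0,\infty)\setminus\Gamma$.*

The case $\lambda=4\pi\chi>4\pi$ is the supercritical existence theorem, the main result of [BR].

### Previous work

Supercritical existence with cones and $h=0$ was studied in [BJWY]. López-Soriano, Malchiodi and Ruiz [LMR] found that area and length can both diverge along solutions when the curvatures have opposite signs, and used Morse index bounds in this setting. For the related double mean field equation, existence and degree results appear in [BL1] and the recent [BCHW]. There the interior and boundary masses are prescribed separately, so this difficulty does not arise.

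The only proof of Theorem 1 that I know is the one in [BR]. It projects low sublevels of the energy onto barycenter spaces and constructs approximate solutions of bounded Morse index. It then compares the indices of two functionals and studies the index of infinite-mass solutions on the plane and half-plane, using their classification. It concludes by bubble extraction, neck analysis and a Pohozaev identity.

### What is new

Write $\bar u=\int_\Sigma u$ and
$$D(u)=\int_\Sigma|\nabla u|^2,\qquad A(u)=\int_\Sigma KW^2e^u,\qquad T(u)=\int_{\partial\Sigma}hWe^{u/2}.$$
Solutions of $(P_t)$ are the critical points of
$$I_t(u)=\tfrac t2D(u)+\lambda\bar u-2A(u)-4T(u).$$
The following theorem replaces the index theory and blow-up analysis. It holds for any topology and all orders $\alpha_i,\beta_j>-1$.

**Theorem 2.** *Let $K>0$ and $\lambda\in(0,\infty)\setminus\Gamma$. Suppose that $u_n$ solves $(P_{t_n})$, that $t_n\to1$, and that $\sup_nI_{t_n}(u_n)<\infty$. Then $(u_n)$ is bounded in $H^1(\Sigma)$, and a subsequence converges weakly to a solution of $(P_1)$.*

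The idea is to measure everything against $L=-\bar u_n$. Gauss–Bonnet and the energy bound show that Dirichlet energy, area and length are $O(L)$. Moser's inequality then confines the curvature to boundedly many balls whose radii are smaller than every power of $1/L$. In a Pohozaev identity at radius $L^{-s}$, with $s$ large, the errors tend to zero even if the area diverges.

Theorem 2 and this use of scales are the new contribution. Section 4 is a streamlined arrangement of known ideas:

- the mean field functional [BL2];
- retraction onto a circle [BDM, BJWY] and sums of bubbles [DM];
- vanishing moments [BM, CH] and concentration of the energy measure [L, CH];
- Carathéodory's moment body [C];
- the monotonicity trick [S, J].

In Section 3, the selection of bad balls is modelled on Ginzburg–Landau theory [BBH], and quantization by a Pohozaev identity follows [BT]. A different energy argument for compactness appears in [LR]. None of these works is used as a black box.

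## 2. Preliminaries

Let $H=\{v\in H^1(\Sigma):\bar v=0\}$, with $\|v\|^2=D(v)$, and put $V(u)=\int_\Sigma W^2e^u$. Let $a(x)$ be the order of $x$, with $a(x)=0$ at nonsingular points. Put $\theta(x)=2\pi$ at interior points and $\theta(x)=\pi$ at boundary points.

Besides basic Sobolev and elliptic theory, we use the following classical facts.

**Green function.** Isothermal charts are taken to be discs or upper half-discs. The function $G$ is smooth off the diagonal, and in a chart
$$G(z,w)=-\tfrac1{2\pi}\log|z-w|-\tfrac1{2\pi}\log|z-w^*|+\text{smooth}.\tag{1}$$
Here $w^*$ is the reflection of $w$ in the real axis, and the second term is omitted in a disc. Thus, in a small chart centred at $x$, the weight $W$ is $|z|^{a(x)}$ times a smooth positive function. In particular, $W^2\in L^p(\Sigma)$ and $W\in L^p(\partial\Sigma)$ for some $p>1$.

**Trudinger's inequality** [T]. There are $c_0,C>0$ such that $\int_\Sigma e^{c_0v^2/D(v)}\le C$ for all nonzero $v\in H$.

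It has the following standard consequences, given the trace embedding $W^{1,1}(\Sigma)\to L^1(\partial\Sigma)$. On bounded subsets of $H^1$, the function $e^u$ is bounded in $L^q(\Sigma)$ and $L^q(\partial\Sigma)$ for each finite $q$. The functionals $A,T,V$ are smooth. They and their gradients are Lipschitz on bounded sets, and take weakly convergent sequences to strongly convergent ones.

**Moser's inequality** [M]. On a planar disc, $\log\int e^w\le\frac1{16\pi}\int|\nabla w|^2+C$ for $w\in H^1_0$. By isothermal charts and even reflection, there is $r_0>0$ such that
$$\log\int_\Sigma e^w\le\frac1{8\pi}D(w)+C\tag{2}$$
whenever $w\in H^1(\Sigma)$ vanishes outside a ball of radius at most $2r_0$. If the closed ball misses $\partial\Sigma$, then $8\pi$ can be replaced by $16\pi$.

We need two lemmas. The first is a weighted form of [BL2, Proposition 4.1].

**Lemma 3.** *For $u\in H^1(\Sigma)$,*
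$$\Big(\int_{\partial\Sigma}We^{u/2}\Big)^2\le C\,(1+D(u))\,V(u).$$

*Proof.* Let $a>-1$ and $\psi=|z|^a\operatorname{Re}z$. For smooth $f\ge0$ with compact support in the closed upper half-plane, Stokes' theorem gives
$$(1+a)\int_{\mathbb R}|x|^af\,dx=\int_{\mathbb R}f\,d\psi=\int_{\mathbb R^2_+}df\wedge d\psi\le C\int_{\mathbb R^2_+}|z|^a|\nabla f|.$$
A partition of unity yields $\int_{\partial\Sigma}Wf\le C\int_\Sigma W(f+|\nabla f|)$. For smooth $u$, take $f=e^{u/2}$ and apply Cauchy–Schwarz. The general case follows by density. ∎

The second localizes Moser's inequality, uniformly down to very small scales.

**Lemma 4.** *Let $L_n\to\infty$, and let $v_n\in H$ satisfy $D(v_n)=O(L_n)$. Then, uniformly for $x\in\Sigma$ and $e^{-\sqrt{L_n}}\le r\le r_0$,*
$$\log\int_{B_r(x)}e^{v_n}\le\frac1{8\pi}\int_{B_{2r}(x)}|\nabla v_n|^2+o(L_n).$$
*If $\overline{B_{2r}(x)}$ misses $\partial\Sigma$, then $8\pi$ can be replaced by $16\pi$.*

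*Proof.* Drop the index $n$. Fix $\delta>0$ and put $w=(v-\delta L)_+$. By the Sobolev and Trudinger inequalities,
$$\int_\Sigma w^2\le\|v\|_{L^4}^2\,|\{v>\delta L\}|^{1/2}\le CLe^{-c\delta^2L}$$
for some $c>0$. Hence $\|w\|_{L^2}/r\to0$ uniformly.

Take a cutoff $0\le\zeta\le1$ that equals $1$ on $B_r(x)$, vanishes outside $B_{2r}(x)$, and satisfies $|\nabla\zeta|\le1/r$. Then
$$\|\nabla(\zeta w)\|_{L^2}\le\|\nabla v\|_{L^2(B_{2r}(x))}+o(1).$$
On $B_r(x)$ we have $v\le\delta L+\zeta w$. Applying (2) to $\zeta w$ proves the inequality with error $\delta L+o(L)$, and $\delta$ is arbitrary. ∎

## 3. Compactness: proof of Theorem 2

We drop the index $n$ and pass to subsequences freely. Consider the signed measure
$$\nu=2KW^2e^u\,d\mathrm{vol}_g+2hWe^{u/2}\,ds,$$
where $ds$ is arclength on $\partial\Sigma$. The equation says that
$$t\int_\Sigma\nabla u\cdot\nabla\phi+\lambda\bar\phi=\int\phi\,d\nu\qquad\text{for all }\phi\in H^1(\Sigma).\tag{3}$$

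### Step 1. Energy, area and length are $O(L)$

Put $L=-\bar u$. Taking $\phi=1$ gives the Gauss–Bonnet identity $\nu(\Sigma)=2A(u)+2T(u)=\lambda$. Eliminating $T(u)$ from the energy, we get
$$\tfrac t2D(u)+2A(u)=I_t(u)+2\lambda+\lambda L\le C+\lambda L.$$
In particular, $L$ is bounded below. If $L$ is also bounded above, then $u$ is bounded in $H^1$, and we can pass to the weak limit in (3).

So assume that $L\to\infty$. We will show that $\lambda\in\Gamma$. Since $K>0$, the last inequality and Lemma 3 give
$$D(u)+\int_\Sigma W^2e^u+\int_{\partial\Sigma}We^{u/2}\le CL,\qquad\text{and hence}\quad|\nu|(\Sigma)\le CL.\tag{4}$$
Call a sequence *negligible* if it is $O(L^{-j})$ for every $j$.

### Step 2. The measure $\nu$ is negligible outside boundedly many tiny balls

With $p>1$ as in Section 2, define $q>2$ by $1/p+2/q=1$. Put $r=e^{-\sqrt L}$. Call $x$ *bad* if
$$\int_{B_{2r}(x)}|\nabla u|^2\ge L/q.$$
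Choose a maximal disjoint family of balls $B_{2r}$ with bad centres, and let $X$ be the set of its centres. By (4), the cardinality of $X$ is bounded.

By maximality, no point $x$ of $E'=\{d(\cdot,X)\ge4r\}$ is bad. For such $x$, Lemma 4 applied to $q(u+L)\in H$ gives
$$\log\int_{B_r(x)}e^{qu}\le-qL+\frac{qL}{8\pi}+o(L)\le-L.$$
Covering $E'$ by $O(r^{-2})$ such balls, we obtain $\int_{E'}e^{qu}\le Cr^{-2}e^{-L}$.

Let $E=\{d(\cdot,X)\ge5r\}$. Apply the $W^{1,1}$ trace inequality to $e^{qu/2}$ times a cutoff that is $1$ on $E$ and $0$ outside $E'$. With Cauchy–Schwarz this gives
$$\int_{E\cap\partial\Sigma}e^{qu/2}\le C\big(r^{-1}+\sqrt L\big)\Big(\int_{E'}e^{qu}\Big)^{1/2}\le Cr^{-2}e^{-L/2}.$$
Both bounds are negligible. By Hölder's inequality with exponents $p,q,q$ and the Sobolev embeddings, there is a negligible $\eta$ such that
$$\int_E|\phi|\,d|\nu|\le\eta\,\|\phi\|_{H^1}\qquad\text{for all }\phi\in H^1(\Sigma).\tag{5}$$

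### Step 3. Grouping the balls

For each point of $X$, add to $X$ a nearest boundary point. Then add all singular points. We may label the resulting points by an index set independent of $n$.

Along a subsequence, $\log d(x,x')/\log L$ converges in $[-\infty,0]$ for every labelled pair. Hence there is a fixed $s\ge1$ such that each mutual distance is either negligible or at least $L^{-s}$.

Being at negligible distance is an equivalence relation, and each class contains at most one singular point. From each class choose its singular point if it has one, otherwise a boundary point if it has one, and otherwise any point. The chosen points $y_1,\dots,y_N$ have the following properties.

- They include all singular points, and their mutual distances are at least $L^{-s}$.
- Each lies on $\partial\Sigma$ or at distance at least $L^{-s}$ from it. Indeed, if $y_i$ is interior and nonsingular, its nearest boundary point belongs to another class.
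- For some negligible $\varepsilon>0$, the disjoint balls $B_\varepsilon(y_i)$ cover $\Sigma\setminus E$.

We may assume that each $y_i$ converges, and that $a(y_i)$ and $\theta(y_i)$ do not depend on $n$.

Let $\nu_i$ be the restriction of $\nu$ to $B_\varepsilon(y_i)$, and put $M_i=\nu_i(\Sigma)$ and $\nu_0=\nu-\sum_{i\ge1}\nu_i$. By (5), $\nu_0$ is negligible both in total variation and in the dual of $H^1$. Therefore
$$\sum_{i=1}^NM_i\to\lambda.\tag{6}$$

### Step 4. The gradient on an annulus

Fix $i$, and write $y,M,a,\theta$ for $y_i,M_i,a(y_i),\theta(y_i)$. Take a fixed isothermal chart around the limit of $y$, and translate it so that $y$ is $z=0$. Write $g=b^2|dz|^2$. In the rest of this section, derivatives are Euclidean.

Put $\rho=L^{-s-2}$. The region $\Omega=\{|z|<2\rho\}$ of $\Sigma$ is a disc if $\theta=2\pi$ and a half-disc if $\theta=\pi$.

By Green's representation,
$$t(u-\bar u)=w+\sum_{j=1}^N\int G(\cdot,x)\,d\nu_j(x),$$
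where $w$ is the Green potential of $\nu_0$. In particular, $\|\nabla w\|_{L^2}$ is negligible. For $\rho<|z|<2\rho$, formula (1) and Step 3 give
$$\nabla_zG(z,x)=\begin{cases}-\dfrac{z}{\theta|z|^2}+O(L^s),&x\in B_\varepsilon(y),\\[2mm] O(L^s),&x\in B_\varepsilon(y_j),\ j\ne i.\end{cases}$$
For the first line, note that if $y\in\partial\Sigma$, both poles in (1) are at negligible distance from $0$. If $y$ is interior, the reflected pole is absent or at distance at least $cL^{-s}$.

Since $|\nu|(\Sigma)=O(L)$ and $\rho L^{s+1}=1/L$, it follows that
$$t\nabla u=-\frac M\theta\,\frac z{|z|^2}+F,\qquad\|F\|_{L^2(\rho<|z|<2\rho)}=O(1/L).\tag{7}$$
Every singular point other than $y$ is at distance at least $L^{-s}$ from $y$, so we also have
$$z\cdot\nabla\log W=a+O(\rho L^s)=a+O(L^{-2})\quad\text{in }\Omega.\tag{8}$$

### Step 5. The Pohozaev identity

Let $\zeta=\zeta(|z|)$ be a smooth cutoff, equal to $1$ for $|z|\le\rho$ and to $0$ for $|z|\ge2\rho$, with $|\zeta'|\le C/\rho$. The field $Y=\zeta z$ is tangent to $\partial\Sigma$. Take $\phi=Y\cdot\nabla u$ in (3) and integrate by parts:
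$$
\begin{aligned}
&t\int_\Omega|z|\zeta'\Big((\partial_{|z|}u)^2-\tfrac12|\nabla u|^2\Big)+\lambda\int_\Omega b^2\,Y\cdot\nabla u\\
&\qquad=-\int_\Omega\operatorname{div}(2Kb^2W^2Y)\,e^u-2\int_{\Omega\cap\partial\Sigma}\partial_1(2hbWY_1)\,e^{u/2}.
\end{aligned}\tag{9}
$$
All integrals here are Euclidean. If $y$ is singular, first replace $\zeta(|z|)$ by $\zeta(|z|)-\zeta(|z|/\delta)$, and let $\delta\to0$ with $n$ fixed. The modified fields are $O(|z|)$ and have uniformly bounded derivatives, so (4), (8) and dominated convergence justify (9).

Since $\int_\Omega\zeta'/|z|=-\theta$, formula (7) shows that the first term of (9) equals
$$-\frac{M^2}{2t\theta}+O\Big(\frac{1+|M|}L\Big).$$
The second term is $O(\rho\sqrt L)=o(1)$.

On the right-hand side, (8) gives
$$
\begin{aligned}
\operatorname{div}(2Kb^2W^2Y)&=2Kb^2W^2\big(2(1+a)\zeta+|z|\zeta'\big)+O(L^{-2})W^2,\\
\partial_1(2hbWY_1)&=2hbW\big((1+a)\zeta+|z|\zeta'\big)+O(L^{-2})W.
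\end{aligned}
$$
By (4), the error terms contribute $O(1/L)$. Moreover, $\zeta=1$ on $B_\varepsilon(y)$, and $|\nu|(\Omega\setminus B_\varepsilon(y))$ is negligible. So the right-hand side of (9) is $-2(1+a)M+o(1)$. We conclude that
$$M^2=4t\theta(1+a)M+o(1+|M|).$$

Thus $M$ is bounded, and along a subsequence it tends to $0$ or to $4\theta(1+a)$. The latter value is $4\pi$ or $8\pi$ at a nonsingular point, $8\pi(1+\alpha_i)$ at $p_i$, and $4\pi(1+\beta_j)$ at $q_j$. Each singular point occurs only once among the $y_i$. Hence (6) gives $\lambda\in\Gamma$, a contradiction. ∎

## 4. Existence: proof of Theorem 1

### 4.1. The reduced functional

For $v\in H$ define
$$J_t(v)=\max_{c\in\mathbb R}I_t(v+c).$$
The derivative of $I_t(v+c)$ in $c$ is $\lambda-2A(v)e^c-2T(v)e^{c/2}$. Since $A(v)>0$ and $\lambda>0$, this quadratic in $e^{c/2}$ has exactly one positive root, and that root is simple. So the maximizer $c(v)$ is unique and is a smooth function of $(A(v),T(v))\in(0,\infty)\times\mathbb R$. If $v$ is a critical point of $J_t$, then $v+c(v)$ solves $(P_t)$ and has energy $J_t(v)$.

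We have $J_t(v)=\frac t2\|v\|^2+\Phi(v)$, with $\Phi$ independent of $t$. By weak continuity, $A$ is bounded away from $0$ on bounded sets. Hence $\Phi$ is weakly sequentially continuous, and $\nabla\Phi$ is compact and Lipschitz on bounded sets. In particular, every bounded Palais–Smale sequence of $J_t$ has a convergent subsequence.

Choosing $c=-\log(A(v)+T(v)^2)$ in the maximum and using Lemma 3, we obtain
$$J_1(v)\ge\tfrac12D(v)-\lambda\log V(v)-\lambda\log(1+D(v))-C.\tag{10}$$

Let $\mu_v$ be the probability measure $W^2e^v\,d\mathrm{vol}_g/V(v)$, and put
$$\kappa(x)=4\theta(x)\min\{1,1+a(x)\}.$$
The assumptions $\alpha_i\ge-\frac12$ and $\beta_j\ge0$ say exactly that $\kappa\ge4\pi$ everywhere.

**Lemma 5.** *Suppose that $v_n\in H$, $\|v_n\|\to\infty$, $J_1(v_n)\le C$, and $\mu_{v_n}\rightharpoonup\mu$. Then*
$$\sum_{x\in\operatorname{supp}\mu}\kappa(x)\le\lambda.$$

*Proof.* Put $D_n=D(v_n)$. We may assume that $|\nabla v_n|^2d\mathrm{vol}_g/D_n$ converges weakly to a probability measure $\omega$.

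Fix $x\in\operatorname{supp}\mu$, an exponent $q>1/\min\{1,1+a(x)\}$, and a small $r>0$. Then $W^2\in L^{q/(q-1)}(B_r(x))$ and $\liminf\mu_{v_n}(B_r(x))>0$. By (10), Hölder's inequality, and Lemma 4 with $L_n=D_n$,
$$\frac{D_n}{2\lambda}-o(D_n)\le\log V(v_n)\le\frac1q\log\int_{B_r(x)}e^{qv_n}+C\le\frac q{8\theta(x)}\int_{B_{2r}(x)}|\nabla v_n|^2+o(D_n).$$
Hence $4\theta(x)/q\le\lambda\,\omega(\overline{B_{2r}(x)})$. Letting $r\to0$, and letting $q$ decrease to its lower bound, gives $\kappa(x)\le\lambda\,\omega(\{x\})$. Now sum over $x$. ∎

Since $\lambda\notin\Gamma$, there is an integer $k\ge0$ with $4\pi k<\lambda<4\pi(k+1)$. The measure $\mu$ in Lemma 5 is therefore supported on at most $k$ points.

If $k=0$, this is impossible. Then $J_1$ is coercive, and a minimizer solves the problem. From now on let $k\ge1$, and fix $t_0>1$ with $4\pi kt_0<\lambda$.

### 4.2. A set on which the functional is bounded below

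Let $\gamma$ be a boundary component without corners. There is a continuous map $R:\Sigma\to S^1\subset\mathbb C$ whose restriction to $\gamma$ is a homeomorphism.

To construct it, join $\gamma$ to another boundary component by an embedded strip with transverse coordinate $s\in[0,1]$. Put $R_0=e^{2\pi is}$ on the strip and $R_0=1$ elsewhere. Then $R_0|_\gamma$ has degree $\pm1$, so $R_0e^{if}$ is a homeomorphism on $\gamma$ for some continuous $f:\gamma\to\mathbb R$. Extend $f$ continuously to $\Sigma$ and set $R=R_0e^{if}$.

For a probability measure $\mu$ on $\Sigma$, define its moments
$$m(\mu)=\Big(\int R\,d\mu,\dots,\int R^k\,d\mu\Big)\in\mathbb C^k,$$
and let $Z=\{v\in H:m(\mu_v)=0\}$.

**Lemma 6.** *There is $\ell_0\in\mathbb R$ such that $J_1\ge\ell_0$ on $Z$.*

*Proof.* Suppose not. Since $J_1$ is bounded on bounded sets, Lemma 5 yields a probability measure $\mu$ that is supported on at most $k$ points and has $m(\mu)=0$. The function
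$$\prod_{x\in\operatorname{supp}\mu}\big(1-R/R(x)\big)$$
is a polynomial in $R$ of degree at most $k$ with constant term $1$. So its $\mu$-integral is $1$. But it vanishes on $\operatorname{supp}\mu$, a contradiction. ∎

### 4.3. A sphere that links $Z$

Let $Q\subset\mathbb C^k$ be the set of moments of probability measures on $\gamma$. It is compact and convex.

**Lemma 7** (Carathéodory). *The origin is interior to $Q$. Each $\xi\in\partial Q$ equals $m(\sigma_\xi)$ for a unique probability measure $\sigma_\xi$ on $\gamma$. This measure is supported on at most $k$ points and depends weakly continuously on $\xi$.*

*Proof.* Identify $\gamma$ with $S^1$ by $R$. For small $\xi$, the density $1+2\operatorname{Re}\sum_j\xi_jz^{-j}$ with respect to the uniform measure is positive and has moments $\xi$. So $0$ is an interior point.

Let $\xi\in\partial Q$. A supporting hyperplane gives a nonzero trigonometric polynomial $P\ge0$, of degree at most $k$, with $\int P\,d\sigma=0$ whenever $m(\sigma)=\xi$. The zeros of $P$ are multiple, so there are at most $k$ of them. Every such $\sigma$ is supported on these zeros, and its weights are determined by a Vandermonde system. Continuity follows from uniqueness and weak compactness. ∎

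For $y\in\gamma$ and small $\varepsilon>0$, put
$$U_y=\frac{c_{y,\varepsilon}\,\varepsilon^2}{(\varepsilon^2+d(\cdot,y)^2)^2},\qquad\text{with }c_{y,\varepsilon}\text{ chosen so that }\int_\Sigma W^2U_y=1.$$
Since $W$ is continuous and positive near $\gamma$, the numbers $c_{y,\varepsilon}$ lie between two positive constants. For $\xi\in\partial Q$ define
$$\varphi_\xi=\log\int_\gamma U_y\,d\sigma_\xi(y),\qquad f_0(\xi)=\varphi_\xi-\bar\varphi_\xi\in H.$$
The map $y\mapsto d(\cdot,y)$ is continuous into $C^0\cap H^1$, because it is continuous into $C^0$ and $|\nabla d|=1$ almost everywhere. Hence $f_0:\partial Q\to H$ is continuous.

**Lemma 8.** *As $\varepsilon\to0$, we have $m(\mu_{f_0(\xi)})\to\xi$ and $J_{t_0}(f_0(\xi))\to-\infty$, uniformly for $\xi\in\partial Q$.*

*Proof.* The probability density $W^2U_y$ has mass $O(\varepsilon^2\delta^{-4})$ outside $B_\delta(y)$. The density of $\mu_{f_0(\xi)}$ is the $\sigma_\xi$-average of these densities. This proves the first claim.

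Let $d_i$ be the distances to the at most $k$ atoms of $\sigma_\xi$. Then
$$|\nabla\varphi_\xi|\le\max_i\frac4{\max\{\varepsilon,d_i\}},\qquad e^{\varphi_\xi/2}\le C\max_i\frac\varepsilon{\varepsilon^2+d_i^2}.$$
A ball of radius $r$ centred on $\gamma$ has area $\frac\pi2r^2+O(r^3)$. Integrating these bounds therefore gives
$$D(\varphi_\xi)\le16\pi k\log\tfrac1\varepsilon+C,\qquad\bar\varphi_\xi\le-2\log\tfrac1\varepsilon+C,\qquad|T(\varphi_\xi)|\le C.$$
Also $A(\varphi_\xi)\ge\min K>0$. So $\lambda c-2e^cA(\varphi_\xi)-4e^{c/2}T(\varphi_\xi)\le C$ for all $c\in\mathbb R$, and
$$J_{t_0}(f_0(\xi))\le(8\pi kt_0-2\lambda)\log\tfrac1\varepsilon+C\to-\infty.\qquad∎$$

Fix $\varepsilon$ so small that, on $\partial Q$,
$$|m(\mu_{f_0(\xi)})-\xi|<|\xi|\qquad\text{and}\qquad J_{t_0}(f_0(\xi))<\ell_0-1.$$
Let $\mathcal F$ be the set of continuous extensions $f:Q\to H$ of $f_0$. It contains the radial extension, so it is nonempty.

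For $f\in\mathcal F$, the map $\xi\mapsto m(\mu_{f(\xi)})$ has Brouwer degree $1$ at the origin, by linear homotopy to the identity. Hence $f(Q)$ meets $Z$. For $t\in[1,t_0]$, the min-max level
$$\ell(t)=\inf_{f\in\mathcal F}\max_QJ_t\circ f$$
is therefore finite, nondecreasing in $t$, and satisfies
$$\ell(t)\ge\ell_0>1+\max_{\partial Q}J_t\circ f_0.\tag{11}$$

### 4.4. Conclusion

The last lemma is Struwe's monotonicity trick. Here it needs only one gradient step.

**Lemma 9.** *If $\ell$ is differentiable at $t\in(1,t_0)$, then $J_t$ has a critical point at level $\ell(t)$.*

*Proof.* Put $\Lambda=\ell'(t)+1$. For each small $\eta>0$, choose $f\in\mathcal F$ with $\max J_{t+\eta}\circ f\le\ell(t)+\Lambda\eta$. Call $v\in f(Q)$ *high* if $J_t(v)\ge\ell(t)-\eta$. Since $J_{t+\eta}(v)-J_t(v)=\frac\eta2\|v\|^2$, high points satisfy
$$\|v\|^2\le2(\Lambda+1),\qquad|J_t(v)-\ell(t)|\le\Lambda\eta.$$

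Suppose that there is no critical point at level $\ell(t)$. Bounded Palais–Smale sequences are precompact, so there is $\delta>0$ such that $\|\nabla J_t\|\ge\delta$ at all high points, for all small $\eta$. Since $\nabla J_t$ is Lipschitz on bounded sets, there is $s_0>0$, independent of $\eta$, with
$$J_t\big(v-s\nabla J_t(v)\big)\le J_t(v)-s\delta^2/2\qquad\text{for high }v\text{ and }0\le s\le s_0.$$

Take a continuous $\zeta:\mathbb R\to[0,1]$ that is $0$ below $\ell(t)-\eta$ and $1$ above $\ell(t)-\eta/2$. Replace each $v=f(\xi)$ by $v-s_0\zeta(J_t(v))\nabla J_t(v)$. By (11), the new map lies in $\mathcal F$. On its image,
$$J_t\le\ell(t)+\max\{-\eta/2,\ \Lambda\eta-s_0\delta^2/2\}.$$
For small $\eta$ this is less than $\ell(t)$, a contradiction. ∎

The monotone function $\ell$ is differentiable almost everywhere. So Lemma 9 gives $t_n\downarrow1$ and solutions $u_n$ of $(P_{t_n})$ with
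$$I_{t_n}(u_n)=\ell(t_n)\le\ell(t_0).$$
By Theorem 2, a subsequence converges weakly to a solution of $(P_1)$. This proves Theorem 1. ∎

## 5. A by-product

Section 4.1 up to and including Lemma 5 needs only $K\ge0$ and $K\not\equiv0$, and allows all orders greater than $-1$. Under these assumptions, let $\mathcal G$ be a possibly trivial group of isometries preserving $K$, $h$ and the singular data. Then $(P_1)$ is solvable whenever
$$0<\lambda<\min_{x\in\Sigma}\kappa(x)\,\#(\mathcal Gx).$$
Indeed, for invariant functions $v_n$, the support of $\mu$ in Lemma 5 contains an orbit. So $J_1$ is coercive on the invariant functions. A minimizer there is a critical point, because its gradient is also invariant.

With $\lambda=4\pi\chi$, this recovers the subcritical and symmetric result [BR, Theorem 1.2], where invariance of the singular data is implicit. The minimization results of [BR] for $\chi\le0$ are independent of Theorem 1 and are not treated here.
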